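\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{flushleft}
{\large\textbf{Product-free sets in finite subsets of linear groups}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} A set of group elements is `product-free' if it contains no solution to $xy=z$. We prove that there are $n$-element subsets of $\SL_2(\Q)$ whose product-free subsets all have size $o(n)$. This gives a negative answer to a question of Stonestrom, both for groups definable in distal structures and for $\GL_d(\C)$ with any $d\geqslant2$. It follows that Erd\H{o}s' theorem on sum-free subsets holds, with some positive constant, in a complex linear algebraic group if and only if the group is virtually solvable. We also show that every $n$-element subset of $\GL_2(\C)$ contains a product-free subset of size $\Omega(n/\log n)$, so that no power saving is possible.

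The proof of the main result is ergodic-theoretic, and uses the amenable subgroup of upper triangular matrices as a substitute for a finite quasirandom group.\newline

\noindent\textbf{Notation:} For a finite non-empty set $S$ we write $\E_{s\in S}$ for the average over $S$, and the `density' of $A\subseteq S$ is $|A|/|S|$. Given a vector $\xi$ in a unitary representation and a subgroup $H$, we write $\xi^H$ for the orthogonal projection of $\xi$ to the $H$-invariant vectors. The subsets of a countable set are given the compact product topology, and a `random subset' is specified by a Borel probability measure on this space. All logarithms are to base $2$.}

\section{Introduction}
Erd\H{o}s \cite{erdos} showed that from any $n$ non-zero integers one can choose at least $n/3$ among which $x+y=z$ has no solution, and Alon and Kleitman \cite{alon_kleitman} extended this, with the constant $2/7$, to all abelian groups. Say that a group has the `Erd\H{o}s property' if the corresponding statement holds in it with some positive constant. Which groups have this property?

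Not all of them do. In response to a question of Babai and S\'os \cite{babai_sos}, Gowers \cite{gowers} proved that a finite group with no non-trivial representation of small dimension has no dense product-free subset. For $H=\mathrm{PSL}_2(q)$ he obtained the bound $O(|H|^{8/9})$, and so the property fails for linear groups in positive characteristic.

In characteristic zero the evidence has pointed the other way. By Jordan's theorem, finite subgroups of $\GL_d(\C)$ have abelian subgroups of bounded index, so Gowers' examples do not occur there. Stonestrom \cite{stonestrom} showed that they do not occur approximately either. If $G$ is definable in a distal structure, as are $\GL_d(\C)$ and all real and $p$-adic algebraic groups, then every finite $X\subseteq G\setminus\{1\}$ with $|X^2|\leqslant k|X|$ has a product-free subset of density at least $\delta/k^c$, where $\delta,c>0$ depend only on $G$. He also proved that solvable groups have the Erd\H{o}s property. In Question 3.5 of \cite{stonestrom} he asked whether every group definable in a distal structure has it, and in particular whether $\GL_d(\C)$ does. Section 4 of that paper produces dense product-free subsets when the number of solutions to $xy=z$ in $X$ is $O(|X|)$ or $\Omega(|X|^2)$, and we know of no later progress on the range in between. (The papers \cite{ortega_rue_serra} and \cite{illingworth_michel_scott} study product-free sets in free groups, but with respect to a fixed density on the whole group.)

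We show that both parts of the question have a negative answer. Let $f(n)$ be the largest integer such that every $n$-element subset of $\GL_2(\C)\setminus\{1\}$ has a product-free subset of size $f(n)$. We prove that
$$\Omega(n/\log n)\leqslant f(n)\leqslant o(n).$$
The upper bound is our main result, Theorem \ref{main}, and is attained by sets of rational matrices of determinant $1$. Thus $\SL_2(\R)$, $\SL_2(\Q_p)$, and $\GL_d(\C)$ for $d\geqslant 2$ all fail to have the Erd\H{o}s property. We deduce in Corollary \ref{classification} that a complex linear algebraic group has the property exactly when it is virtually solvable. The lower bound, Theorem \ref{lower}, needs no hypothesis on doubling, and contrasts with the power saving in $\mathrm{PSL}_2(q)$. Our proof of the upper bound uses compactness and gives no explicit rate.

That proof has two parts. First we show that the Erd\H{o}s property for $\SL_2(\Q)$ would imply a weighted version of itself, and hence by duality the existence of a random product-free set containing each sufficiently generic matrix with probability bounded below. Then we show that no such random set exists. Although $\SL_2$ is not amenable, the upper triangular group is, and it moves any matrix outside it to any other by left and right multiplication. This gives enough symmetry to run a mixing argument.

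Several of the ideas have precedents. Weights and limits over many scales were used to find sets of integers without large sum-free subsets by Eberhard, Green, and Manners \cite{egm} and by Eberhard \cite{eberhard}. F{\o}lner sets were used to remove weights from unit distance graphs in \cite{mrvz}; in Lemma \ref{weights} we must in addition deal with the fact that conjugation is not transitive. Sequences that are F{\o}lner for both operations of a field, and their use in the ergodic theory of its affine group, come from Bergelson and Moreira \cite{bergelson_moreira}. Over finite fields, Tao \cite{tao} studied progressions in $\SL_2$ by passing to the upper triangular group.

\section{Preliminaries}
\subsection{Product-free sets}
\begin{definition}
A group $\Gamma$ has the `Erd\H{o}s property' with constant $\delta>0$ if every finite $X\subseteq\Gamma\setminus\{1\}$ contains a product-free subset of size at least $\delta|X|$.
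\end{definition}

We will often use that preimages of product-free sets under homomorphisms are product-free. The following are Lemma A.2 and Corollary A.3 of \cite{stonestrom}; the first is a weighted form of the result of Alon and Kleitman. Neither is needed for Theorem \ref{main}.

\begin{fact}\label{solvable}
(i) A finite set of non-identity elements of an abelian group, with positive integer weights, has a product-free subset carrying at least a quarter of the total weight. (ii) Every solvable group has the Erd\H{o}s property.
\end{fact}

\subsection{Unitary representations}
Our F{\o}lner sequences are always two-sided. Thus a sequence $(F_N)$ of finite non-empty subsets of a countable group $\Gamma$ is `F{\o}lner' if $|gF_Ng'\triangle F_N|/|F_N|\to0$ for all $g,g'\in\Gamma$. Every countable solvable group has one. We need three standard facts, of which the first is the mean ergodic theorem and the second is Wiener's lemma.

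\begin{fact}\label{met}
If $\pi$ is a unitary representation of $\Gamma$ and $(F_N)$ is F{\o}lner, then $\E_{g\in F_N}\pi(g)\xi\to\xi^\Gamma$ in norm for every vector $\xi$.
\end{fact}

\begin{fact}\label{wiener}
If moreover $\Gamma$ is abelian, and $\Pi_\psi$ is the projection to the eigenspace of the character $\psi$, then $\E_{g\in F_N}|\langle\pi(g)\xi,\zeta\rangle|^2\to\sum_\psi|\langle\Pi_\psi\xi,\Pi_\psi\zeta\rangle|^2$ for all vectors $\xi,\zeta$.
\end{fact}

The third is the direct integral form of the spectral theorem; see for example \cite{folland}.

\begin{fact}\label{integral}
Let $L$ and $R$ be commuting unitary representations, on a separable Hilbert space, of a countable abelian group $\Lambda$ and a countable group $\Gamma$. Then the space is a direct integral $\int_{\widehat\Lambda}^\oplus\mathcal H_\psi\,d\mu(\psi)$, where $L$ acts on $\mathcal H_\psi$ by the character $\psi$ and $R$ acts on $\mathcal H_\psi$ by a unitary representation of $\Gamma$.
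\end{fact}

Recall also that a positive definite function on $\Gamma$ has the form $g\mapsto\langle\pi(g)\xi,\xi\rangle$ for some unitary representation $\pi$ and vector $\xi$.

\subsection{Matrices over a rational function field}
It is convenient to have a supply of indeterminates, to which we will give rational values at the end. Let $K_m=\Q(z_1,\dots,z_m)$, let $K=\bigcup_{m\geqslant0}K_m$, and let $G$ be the countable group $\SL_2(K)$. Write
$$u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad h(t)=\begin{pmatrix}t&0\\0&1/t\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Then $U=\{u(s):s\in K\}$ is a normal subgroup of $P=\{u(s)h(t):s\in K,t\in K^\times\}$, and
\begin{equation}\label{relations}
h(t)u(s)=u(t^2s)h(t),\qquad h(t)w=wh(t)^{-1}.
\end{equation}
For $s\neq0$ put $r(s)=h(1/s)u(s)\in P$. Multiplying out gives
\begin{equation}\label{bruhat}
wu(s)w=\begin{pmatrix}-1&0\\s&-1\end{pmatrix}=u(-1/s)\,w\,r(s)^{-1}.
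\end{equation}
Call $x\in G$ `generic' if its trace is $az_{m+1}+b$ for some $m\geqslant0$, $a\in K_m^\times$, and $b\in K_m$.

\begin{lemma}\label{folner}
There are finite sets $\Theta_N,\Phi_N\subseteq K^\times$ such that $(\Theta_N)$ is F{\o}lner in $K^\times$, $(\Phi_N)$ is F{\o}lner in both $(K,+)$ and $K^\times$, the sets $F_N=\{u(s)h(t):s\in\Phi_N,t\in\Theta_N\}$ are F{\o}lner in $P$, and every element of $wF_N$ is generic.
\end{lemma}
\begin{proof}
Enumerate $K$ as $c_1,c_2,\dots$, and let $(\Theta_N)$ be a F{\o}lner sequence in $K^\times$ with $1\in\Theta_N$. Choose a finite non-empty $\Psi_N\subseteq K$ such that
$$|(\Psi_N+c_it^2/a)\triangle\Psi_N|\leqslant|\Psi_N|/N\qquad\text{for all }i\leqslant N\text{ and }a,t\in\Theta_N.$$
Take $m$ with $\Theta_N,\Psi_N\subseteq K_m$, and let $\Phi_N$ be the image of the injective map $(a,b)\mapsto a(z_{m+1}+b)$ on $\Theta_N\times\Psi_N$. Multiplication by $c\neq0$ replaces $a$ by $ca$, and translation by $c_it^2$ replaces $b$ by $b+c_it^2/a$. Hence $(\Phi_N)$ is F{\o}lner in $K^\times$, and for each $c\in K$ we have $|(\Phi_N+ct^2)\triangle\Phi_N|=o(|\Phi_N|)$ uniformly in $t\in\Theta_N$. In particular $(\Phi_N)$ is F{\o}lner in $(K,+)$.

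In the coordinates $(s,t)$ on $P$, left multiplication by $u(c)$ and $h(c)$ gives $(s+c,t)$ and $(c^2s,ct)$, while right multiplication gives $(s+ct^2,t)$ and $(s,ct)$. So $(F_N)$ is F{\o}lner. Finally, the trace of $wu(s)h(t)$ is $s/t$, which has the required form.
\end{proof}

\section{Main Result}
We keep the notation of Section 2.3, and fix sequences as in Lemma \ref{folner}. The first step is to simulate weights on a finite set by taking many conjugates of it, arranged so that the conjugates of light elements coincide more often than those of heavy ones.

\begin{lemma}\label{weights}
Suppose $G$ has the Erd\H{o}s property with constant $\delta$. Let $X\subseteq G$ be a finite set of pairwise non-commuting matrices, none with an eigenvalue in $K$. Then, for any non-negative weights $(n_x)_{x\in X}$, some product-free subset of $X$ has weight at least $\delta\sum_xn_x$.
\end{lemma}
\begin{proof}
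By continuity and scaling we may assume the $n_x$ are positive integers; let $n$ be a common multiple of them. Take $m$ with $X\subseteq\SL_2(K_m)$. For $1\leqslant j\leqslant n$ let $v_j=z_{m+j}$ and $g_j=\mat10{v_j}1$, and for $x=\mat abcd\in X$ let $x_j=g_jxg_j^{-1}$. The lower left entry of $x_j$ is $Q_x(v_j)$, where
$$Q_x(v)=c+(a-d)v-bv^2.$$
As $x$ has no eigenvalue in $K$, we have $b\neq0$, and $Q_x$ has no root in $K_m$. If $Q_{x'}=\lambda Q_x$ then $x'-\lambda x$ is scalar, so that $x$ and $x'$ commute and are therefore equal. Thus the $Q_x(v_j)$ are pairwise non-associate irreducibles of $K_m[v_1,\dots,v_n]$, and in particular are multiplicatively independent. Let $\Lambda\leqslant K^\times$ be generated by the ratios $Q_x(v_j)/Q_x(v_{j'})$ with $x\in X$ and $j\equiv j'\pmod{n_x}$. By independence,
\begin{equation}\label{cosets}
Q_x(v_j)\Lambda=Q_{x'}(v_{j'})\Lambda\quad\Longleftrightarrow\quad x=x'\text{ and }j\equiv j'\pmod{n_x}.
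\end{equation}

Let the solvable group $H=\{\mat\lambda s01:\lambda\in\Lambda,s\in K\}$ act on $G$ by conjugation, written $\gamma\cdot y$. An element of $G\setminus P$ is determined by its trace and its first column $(a,c)$, where $c\neq0$, and $\mat\lambda s01$ sends this column to $(a+sc/\lambda,c/\lambda)$. So $H$ acts freely on $G\setminus P$, and its orbits there are classified by the trace together with the coset $c\Lambda$. By (\ref{cosets}), the elements $x_i$ with $x\in X$ and $1\leqslant i\leqslant n_x$ lie in distinct orbits, and each $x_j$ equals $\gamma_{x,j}\cdot x_i$ for some $\gamma_{x,j}\in H$, where $i\leqslant n_x$ is congruent to $j$ modulo $n_x$.

Fix $\varepsilon>0$, and choose a finite non-empty $F\subseteq H$ with $|F\gamma_{x,j}\triangle F|\leqslant\varepsilon|F|$ for all $x,j$. The set
$$Y=\bigcup_{x\in X}\bigcup_{i\leqslant n_x}F\cdot x_i$$
has size $|F|\sum_xn_x$ and does not contain $1$. Let $A\subseteq Y$ be product-free of density at least $\delta$. Since $j$ is equidistributed modulo each $n_x$,
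$$\E_{\gamma\in F}\E_{j\leqslant n}\sum_{x\in X}n_x1_A(\gamma\cdot x_j)\geqslant\sum_{x\in X}\sum_{i\leqslant n_x}\left(\frac{|A\cap F\cdot x_i|}{|F|}-\varepsilon\right)\geqslant(\delta-\varepsilon)\sum_xn_x.$$
Hence for some $\gamma,j$ the set $\{x\in X:\gamma\cdot x_j\in A\}$ has weight at least $(\delta-\varepsilon)\sum_xn_x$. It is product-free, since $x\mapsto\gamma\cdot x_j$ is conjugation by $\gamma g_j$. As $X$ has only finitely many subsets, we may let $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{random}
Suppose $G$ has the Erd\H{o}s property with constant $\delta$. Then there is a random product-free set $A\subseteq G$, whose law is invariant under conjugation by $U$, such that $\mathbb P[x\in A]\geqslant\delta/4$ for every generic $x$.
\end{corollary}
\begin{proof}
Let $x$ be generic, with trace $\tau=az_{m+1}+b$. As a polynomial in $z_{m+1}$ over the field generated by the other indeterminates, $\tau^2-4$ has two simple roots. So it is not a square in $K$, and $x$ has no eigenvalue in $K$.

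The matrices commuting with a non-scalar $2\times 2$ matrix $x$ are those of the form $\lambda x+\mu I$, so commuting is an equivalence relation on generic elements. We claim its classes have size at most $4$. Suppose $x'=\lambda x+\mu I$ is generic, with trace $\tau'=a'z_{m'+1}+b'$. Then $\lambda\neq0$ and $\tau'^2-4=\lambda^2(\tau^2-4)$. To see that $\tau'=\pm\tau$ we may assume by symmetry that $m'\leqslant m$, so that $\tau'$ is a polynomial of degree at most $1$ in $z_{m+1}$. Now $\tau'^2-4$ vanishes to odd order at the two points where $\tau=\pm2$. So $\tau'$ is non-constant and takes the values $2$ and $-2$ at these points in some order, whence $\tau'=\pm\tau$. It follows that $\lambda=\pm1$ and $2\mu=\tau'-\lambda\tau$, proving the claim.

Let $X$ be a finite set of generic elements with non-negative weights. Keeping the heaviest element of each class and applying Lemma \ref{weights}, we find a product-free subset with at least $\delta/4$ of the total weight. By the minimax theorem there is therefore a random product-free subset of $X$ containing each $x\in X$ with probability at least $\delta/4$.

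The product-free subsets of $G$ form a compact space, in which each condition $x\in A$ is clopen. By weak-$*$ compactness, the set of probability measures on this space satisfying $\mathbb P[x\in A]\geqslant\delta/4$ for all generic $x$ is non-empty. It is compact and convex, and is preserved by conjugation because genericity depends only on the trace. Since $U$ is abelian, the Markov--Kakutani theorem gives a fixed point.
\end{proof}

To show that this random set cannot exist we need two lemmas on representations of $P$. The first plays the role of quasirandomness. It is a form of the familiar fact that finite-dimensional unitary representations of $P$ are trivial on $U$.

\begin{lemma}\label{mixing}
Let $\pi$ be a unitary representation of $P$, and let $\xi$ be a vector with $\|\xi\|\leqslant1$ and $\xi^U=0$. Then
\begin{enumerate}
\item[(i)] the limits $C(t)=\lim_N\E_{s\in\Phi_N}|\langle\pi(u(s)h(t))\xi,\xi\rangle|^2$ exist and satisfy $\sum_{t\in K^\times}C(t)\leqslant2$;
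\item[(ii)] $\E_{p,p'\in F_N}|\langle\pi(p^{-1}p')\xi,\xi\rangle|^2\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a character $\psi$ of $(K,+)\cong U$, let $\Pi_\psi$ be the projection to its eigenspace, and let $\psi_t(s)=\psi(t^2s)$. By (\ref{relations}) we have $\Pi_\psi\pi(h(t))=\pi(h(t))\Pi_{\psi_t}$. So by Fact \ref{wiener} the limit $C(t)$ exists, and
$$C(t)\leqslant\sum_{\psi\neq1}\|\Pi_{\psi_t}\xi\|^2\|\Pi_\psi\xi\|^2,$$
where the trivial character is omitted because $\xi^U=0$. If $\psi_t=\psi_{t'}$ then $\psi$ is trivial on $(t^2-t'^2)K$. So for $\psi\neq1$ the map $t\mapsto\psi_t$ is at most two-to-one, and summing over $t$ gives (i).

For (ii), let $\rho=\pi\otimes\overline\pi$ and $\zeta=\xi\otimes\overline\xi$. The average in question is $\|\E_{p\in F_N}\rho(p)\zeta\|^2$, which tends to $\|\zeta^P\|^2$ by Fact \ref{met}. The same fact, applied to $U$ and then to $K^\times$, gives $C(t)=\langle\rho(h(t))\zeta^U,\zeta^U\rangle$ and $\|\zeta^P\|^2=\lim_N\E_{t\in\Theta_N}C(t)$. This is $0$ by (i), since $|\Theta_N|\to\infty$.
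\end{proof}

The second lemma is an ergodic theorem along the curve $r(s)$ from (\ref{bruhat}). Its two cases are analogues of the estimates for Kloosterman sums and for Gauss sums.

\begin{lemma}\label{twisted}
Let $\pi$ be a unitary representation of $P$, let $\xi$ be a vector with $\xi^P=0$, and let $\psi$ be a character of $(K,+)$. Then $\E_{s\in\Phi_N}\psi(1/s)\pi(r(s))\xi\to0$ in norm.
\end{lemma}
\begin{proof}
By linearity we may assume that $\|\xi\|\leqslant1$ and that either $\xi^U=0$ or $\xi^U=\xi$. Write $\xi_s=\psi(1/s)\pi(r(s))\xi$, and fix a finite non-empty $D\subseteq K^\times$. Since $(\Phi_N)$ is F{\o}lner in $K^\times$, we have $\E_{s\in\Phi_N}\xi_s=\E_{s\in\Phi_N}\E_{a\in D}\xi_{as}+o(1)$. As in van der Corput's inequality, Cauchy--Schwarz then gives
\begin{equation}\label{vdc}
\|\E_{s\in\Phi_N}\xi_s\|^2\leqslant\E_{a,b\in D}\E_{s\in\Phi_N}\langle\xi_{as},\xi_{bs}\rangle+o(1).
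\end{equation}
We have $r(bs)^{-1}r(as)=u(-bs)h(b/a)u(as)$, so by (\ref{relations})
$$\langle\xi_{as},\xi_{bs}\rangle=\psi(\mu/s)\,\langle\pi(u(\lambda s)h(b/a))\xi,\xi\rangle,\qquad\text{where }\lambda=\frac{b(b-a)}a,\quad\mu=\frac1a-\frac1b.$$
If $a\neq b$ then $\lambda$ and $\mu$ are non-zero, so rescaling $s$ by either of them changes a bounded average over $\Phi_N$ by $o(1)$.

Suppose first that $\xi^U=0$. For $a\neq b$ the inner average in (\ref{vdc}) has modulus at most $C(b/a)^{1/2}+o(1)$, and $\E_{a,b\in D}C(b/a)\leqslant2/|D|$ by Lemma \ref{mixing}(i). So (\ref{vdc}) is at most $1/|D|+(2/|D|)^{1/2}+o(1)$, and we conclude by taking $D$ large.

Suppose instead that $\xi^U=\xi$. For $a\neq b$ the inner average is now $\gamma_N\langle\pi(h(b/a))\xi,\xi\rangle+o(1)$, where $\gamma_N=\E_{s\in\Phi_N}\psi(1/s)$ has modulus at most $1$ and does not depend on $a,b$. So (\ref{vdc}) is at most
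$$\|\E_{a\in D}\pi(h(a))\xi\|^2+2/|D|+o(1).$$
Take $D=\Theta_M$ and let $M\to\infty$. As $\xi$ is $U$-invariant, the first term tends to $\|\xi^P\|^2=0$ by Fact \ref{met}.
\end{proof}

\begin{corollary}\label{curve}
Let $(L_s)_{s\in K}$ and $(R_p)_{p\in P}$ be commuting unitary representations of $(K,+)$ and $P$ on a separable Hilbert space. Then, for every vector $\xi$,
$$\big\|\E_{s\in\Phi_N}L_{-1/s}R_{r(s)}\xi-\E_{s\in\Phi_N}L_{-1/s}\xi^P\big\|\to0.$$
\end{corollary}
\begin{proof}
Subtracting $\xi^P$, we may assume $\xi^P=0$. Write $\xi=\int^\oplus\xi_\psi\,d\mu(\psi)$ as in Fact \ref{integral}. By Fact \ref{met} and dominated convergence, $\int\|\xi_\psi^P\|^2d\mu=\|\xi^P\|^2=0$. Now apply Lemma \ref{twisted}, with the character $\overline\psi$, in almost every fibre, and use dominated convergence again.
\end{proof}

We can now prove the central statement.

\begin{proposition}\label{sparse}
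Let $A$ be a random product-free subset of $G$ whose law is invariant under conjugation by $U$. Then $\E_{p\in F_M}\mathbb P[wp\in A]\to0$ as $M\to\infty$.
\end{proposition}
\begin{proof}
Suppose instead that this average is at least $\delta>0$ for all $M$ in an infinite set $\mathcal M$.

\medskip\noindent\emph{Step 1: a limit of translates of $A$.} This step is a version of Furstenberg's correspondence principle. Let $\Omega$ be the compact metrizable space of pairs $(A,B)$ of subsets of $G$ with $AB\cap B=\varnothing$. The group $U\times P$ acts on $\Omega$ by
$$(u,q)\cdot(A,B)=(uAu^{-1},uBq^{-1}).$$
Let $\nu_M$ be the law of $(A,Ap^{-1})$, where $p$ is uniform in $F_M$ and independent of $A$. This is a measure on $\Omega$ because $A$ is product-free. Shrinking $\mathcal M$, we may assume that $\nu_M$ converges weak-$*$ to some $\nu$ along $\mathcal M$. The element $(u,q)$ sends $(A,Ap^{-1})$ to $(A',A'(qpu^{-1})^{-1})$, where $A'=uAu^{-1}$ has the same law as $A$. Since $(F_M)$ is F{\o}lner, $\nu$ is invariant under $U\times P$.

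Let $L_s$ and $R_q$ be the operators on $L^2(\nu)$ given by composition with the inverses of $(u(s),1)$ and $(1,q)$. For $x,y\in G$ let $f_x$ and $\phi_y$ be the indicator functions of the events $x\in A$ and $y\in B$. Then
\begin{equation}\label{rules}
R_qf_x=f_x,\qquad L_sR_q\phi_y=\phi_{u(s)yq^{-1}},\qquad f_x\phi_y\phi_{xy}=0.
\end{equation}
Let $\Pi_L$ and $\Pi_R$ be the projections to the $L$-invariant and $R$-invariant functions. They are conditional expectations, and they commute with each other and with all $L_s$ and $R_q$. Define the $[0,1]$-valued functions
$$\alpha_M=\E_{p\in F_M}f_{wp},\qquad\beta=\Pi_R\phi_w,\qquad\beta_N=\E_{s\in\Phi_N}L_{-1/s}\beta.$$

We have $w\in Ap^{-1}$ exactly when $wp\in A$, and $A$ has the same law under $\nu$ as under each $\nu_M$. Hence $\int g\phi_w\,d\nu_M=\int g\alpha_M\,d\nu$ for every continuous function $g$ of $A$ alone. Taking $g=1$ shows that $\int\beta\,d\nu=\int\phi_w\,d\nu\geqslant\delta$. Letting $g$ vary shows that, along $\mathcal M$, the functions $\alpha_M$ converge weakly in $L^2(\nu)$ to the conditional expectation $\alpha$ of $\phi_w$ given $A$. Functions of $A$ are $R$-invariant, so $\alpha$ is also the conditional expectation of $\beta$ given $A$.

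\medskip\noindent\emph{Step 2: smoothing along $U$.} Since $wp\cdot p^{-1}qw=wqw$, by (\ref{rules}) we have $f_{wp}\,\phi_{p^{-1}qw}\,\phi_{wqw}=0$ for all $p,q\in P$. We will show that the average of these products stays small if the middle factor is replaced by its projection. Put
$$S(M,N)=\E_{p\in F_M}\E_{q\in F_N}\int f_{wp}\,(\Pi_L\phi_{p^{-1}qw})\,\phi_{wqw}\,d\nu.$$
We claim there is an infinite set $\mathcal N$ such that
\begin{equation}\label{small}
\lim_{M\to\infty}\limsup_{N\in\mathcal N}S(M,N)=0.
\end{equation}

Let $\theta_y=\phi_y-\Pi_L\phi_y$, which we take to have values in $[-1,1]$; note that $L_sR_q\theta_y=\theta_{u(s)yq^{-1}}$. Replacing $\Pi_L\phi_{p^{-1}qw}$ by $-\theta_{p^{-1}qw}$ does not change $S(M,N)$, so Cauchy--Schwarz gives
\begin{equation}\label{cs}
S(M,N)^2\leqslant\int\E_{q\in F_N}\big(\E_{p\in F_M}f_{wp}\theta_{p^{-1}qw}\big)^2d\nu\leqslant\E_{p,p'\in F_M}\int\big|\E_{q\in F_N}\theta_{p^{-1}qw}\theta_{p'^{-1}qw}\big|\,d\nu.
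\end{equation}
For $g\in P$ let $\kappa_N(g)=\E_{q\in F_N}\theta_{qw}\theta_{g^{-1}qw}$. Thus $\kappa_N$ is a random variable on $(\Omega,\nu)$ with values in the compact metrizable space $[-1,1]^P$. Choose $\mathcal N$ along which its law converges, say to $\sigma$. For fixed $p,p'$, the substitution $q\mapsto pq$ and the F{\o}lner property give
\begin{equation}\label{gram}
\E_{q\in F_N}\theta_{p^{-1}qw}\theta_{p'^{-1}qw}=\kappa_N(p^{-1}p')+o(1)
\end{equation}
as $N\to\infty$, uniformly on $\Omega$. The left side is a Gram matrix in $p,p'$. So $\sigma$-almost every $\kappa$ is positive definite, and has the form $\kappa(g)=\langle\pi_\kappa(g)\xi_\kappa,\xi_\kappa\rangle$ with $\|\xi_\kappa\|\leqslant1$.

If $q=u(s)h(t)$ and $b\in K$, then $\theta_{qw}=L_sR_{h(t)}\theta_w$ and $\theta_{u(-b)qw}=L_{s-b}R_{h(t)}\theta_w$ by (\ref{relations}). Hence $\int\kappa_N(u(b))\,d\nu=\langle L_b\theta_w,\theta_w\rangle$ for every $N$, and $\int\kappa(u(b))\,d\sigma$ has the same value. Averaging over $b$ along a F{\o}lner sequence, by Fact \ref{met} and dominated convergence we obtain
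$$\int\|\xi_\kappa^U\|^2\,d\sigma(\kappa)=\|\Pi_L\theta_w\|^2=0.$$
So Lemma \ref{mixing}(ii) applies to almost every $\xi_\kappa$. By (\ref{cs}) and (\ref{gram}),
$$\limsup_{N\in\mathcal N}S(M,N)^2\leqslant\int\E_{p,p'\in F_M}|\kappa(p^{-1}p')|\,d\sigma(\kappa),$$
and the right side tends to $0$ as $M\to\infty$ by that lemma, Cauchy--Schwarz, and dominated convergence. This proves (\ref{small}).

\medskip\noindent\emph{Step 3: evaluating $S(M,N)$.} For $q=u(s)h(t)$ we have $qw=u(s)wh(t)^{-1}$. Applying $R_{h(t)}^{-1}$ to the integrand of $S(M,N)$ preserves the integral, fixes $f_{wp}$, and replaces $q$ by $u(s)$ in the other two factors. Moreover $p^{-1}u(s)w\in Up^{-1}w$, so $\Pi_L\phi_{p^{-1}u(s)w}=\Pi_L\phi_{p^{-1}w}$. Therefore
$$S(M,N)=\E_{p\in F_M}\int f_{wp}\,(\Pi_L\phi_{p^{-1}w})\,\big(\E_{s\in\Phi_N}\phi_{wu(s)w}\big)\,d\nu.$$
By (\ref{bruhat}) and (\ref{rules}), $\phi_{wu(s)w}=L_{-1/s}R_{r(s)}\phi_w$. So by Corollary \ref{curve} we may replace the last factor by $\beta_N$, with an error that tends to $0$ as $N\to\infty$. The function $f_{wp}\beta_N$ is $R$-invariant, so we may then apply $\Pi_R$ to the middle factor. Since $p^{-1}w\in UwP$, we have $\Pi_R\Pi_L\phi_{p^{-1}w}=\Pi_L\beta$. Thus
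$$S(M,N)=\int\alpha_M\,(\Pi_L\beta)\,\beta_N\,d\nu+o(1)\qquad\text{as }N\to\infty.$$
Shrink $\mathcal N$ so that $\beta_N$ converges weakly along it, say to $\beta_\infty\geqslant0$. Let $N\to\infty$ in $\mathcal N$, and then $M\to\infty$ in $\mathcal M$. By (\ref{small}),
$$\int\alpha\,(\Pi_L\beta)\,\beta_\infty\,d\nu=0.$$
Both $\alpha$ and $\Pi_L\beta$ are conditional expectations of the non-negative function $\beta$, so both are positive almost everywhere on $\{\beta>0\}$. Hence $\beta_\infty$ vanishes almost everywhere on that set, and $\langle\beta_\infty,\beta\rangle=0$.

\medskip\noindent\emph{Step 4: recurrence.} Let $D\subseteq K$ be finite and non-empty. Each function $\E_{a\in D}L_{a/s}\beta$ has integral at least $\delta$, so
$$\delta^2\leqslant\E_{s\in\Phi_N}\|\E_{a\in D}L_{a/s}\beta\|^2=\E_{a,b\in D}\E_{s\in\Phi_N}\langle L_{(a-b)/s}\beta,\beta\rangle.$$
For $a\neq b$, the substitution $s\mapsto(b-a)s$ shows that the inner average is $\langle\beta_N,\beta\rangle+o(1)$, which tends to $0$ along $\mathcal N$ by Step 3. So $\delta^2\leqslant1/|D|$ for every $D$, a contradiction.
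\end{proof}

\begin{theorem}\label{main}
For every $\varepsilon>0$ and every sufficiently large $n$, there is a set $X\subseteq\SL_2(\Q)\setminus\{\pm1\}$ of size $n$ in which every product-free subset has size at most $\varepsilon n$.
\end{theorem}
\begin{proof}
Every element of $wF_M$ is generic, so Corollary \ref{random} and Proposition \ref{sparse} together show that $G$ does not have the Erd\H{o}s property. We may assume $\varepsilon<1$. Choose a finite non-empty $Y\subseteq G\setminus\{1\}$ whose product-free subsets all have density less than $\varepsilon/4$. Singletons of $Y$ are product-free, so $|Y|>4$. After deleting $-1$ if necessary, the product-free subsets of $Y$ thus all have density at most $\varepsilon/2$.

The entries of the elements of $Y$ lie in $\Q[z_1,\dots,z_m,1/g]$ for some $m$ and some non-zero polynomial $g$. Give the $z_i$ rational values outside the zero sets of finitely many non-zero polynomials, so that $g$ does not vanish and the elements of $Y\cup\{\pm1\}$ remain distinct. Evaluation is a homomorphism on $\SL_2$ of this ring. So the image $Z\subseteq\SL_2(\Q)\setminus\{\pm1\}$ of $Y$ also has no product-free subset of density greater than $\varepsilon/2$.

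For non-central $x$ and any $y$, the equation $\gamma x=y\gamma$ in $\gamma$ defines a proper subvariety of $\SL_2$. As $\SL_2$ is irreducible and its rational points are Zariski dense, $Z$ has arbitrarily many pairwise disjoint conjugates in $\SL_2(\Q)$. Let $X$ consist of $\lfloor n/|Z|\rfloor$ of them, together with enough further non-central elements to bring its size to $n$. A product-free subset of $X$ has size at most $\varepsilon n/2+|Z|$, which is at most $\varepsilon n$ for large $n$.
\end{proof}

Note that $X\cup X^{-1}\cup\{1\}$ is a $k$-approximate group for some $k$, and that its product-free subsets have size at most $2\varepsilon n$. So some dependence on $k$ is necessary in the theorem of \cite{stonestrom}, already for approximate subgroups of $\SL_2(\R)$. We also obtain the classification promised in the introduction.

\begin{corollary}\label{classification}
A Zariski closed subgroup $\Gamma\leqslant\GL_d(\C)$ has the Erd\H{o}s property if and only if it is virtually solvable.
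\end{corollary}
\begin{proof}
Suppose $H\leqslant\Gamma$ is solvable of finite index $m$, and let $X\subseteq\Gamma\setminus\{1\}$ be finite. Some coset of $H$ contains at least $|X|/m$ elements of $X$. If this coset is $H$ we apply Fact \ref{solvable}(ii), and otherwise the coset is itself product-free.

Conversely, suppose $\Gamma$ is not virtually solvable. Then its Lie algebra is not solvable, and so by Levi's theorem contains a copy of $\mathfrak{sl}_2(\C)$. Since $\SL_2(\C)$ is simply connected, there is a homomorphism $\rho:\SL_2(\C)\to\Gamma$ with kernel contained in $\{\pm1\}$. Let $X$ be given by Theorem \ref{main}. Then $\rho(X)$ does not contain $1$ and has size at least $n/2$, and by taking preimages we see that its product-free subsets have size at most $\varepsilon n$.
\end{proof}

This settles the qualitative problem for complex linear algebraic groups, and leaves the following.

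\begin{question}\label{open}
For fixed $d\geqslant2$, how large a product-free subset must an $n$-element subset of $\GL_d(\C)$ contain? Do $\mathrm{SO}_3(\R)$ and the non-abelian free groups have the Erd\H{o}s property?
\end{question}

\section{Remarks on Question \ref{open}}
For the first part of the question, random sampling and deletion give a product-free subset of size $\Omega(\sqrt n)$ in any group, and by Gowers' theorem the exponent cannot in general be raised above $8/9$. In $\GL_2(\C)$, however, one loses at most a logarithm. The proof combines Erd\H{o}s' random dilation argument with a lemma on metric spaces from the appendix.

\begin{theorem}\label{lower}
There is an absolute constant $\delta>0$ such that every $X\subseteq\GL_2(\C)$ of size $n\geqslant2$ contains a product-free subset of size at least $\delta n/\log n$.
\end{theorem}
\begin{proof}
We may assume $n$ is large, and we may pass to subsets of $X$ of fixed positive density. If at least half the elements of $X$ have determinant different from $1$, apply Fact \ref{solvable}(i) to their determinants, weighted by multiplicity, to obtain a product-free subset of size at least $n/8$. So assume $X\subseteq\SL_2(\C)\setminus\{\pm1\}$.

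After a conjugation, the lower left entry $c(x)$ of each $x\in X$ is non-zero. For $x=\mat abcd$ put $x^+=a/c$ and $x^-=-d/c$, and note that inverting $x$ exchanges these two points. If $x,y,z\in X$ and $xy=z$, then matrix multiplication gives $c(z)=c(x)c(y)(y^+-x^-)$. The same computation applies to $x^{-1}z=y$ and to $zy^{-1}=x$, and so
\begin{equation}\label{distances}
|y^+-x^-|=\frac{|c(z)|}{|c(x)c(y)|},\qquad|z^+-x^+|=\frac{|c(y)|}{|c(x)c(z)|},\qquad|y^--z^-|=\frac{|c(x)|}{|c(y)c(z)|}.
\end{equation}

We make two further reductions. Conjugation by a diagonal matrix multiplies all the $c(x)$ by any chosen non-zero constant. So, keeping at least a quarter of $X$, we may assume that each $-\log|c(x)|$ lies in $[m(x),m(x)+1/4]$ for an integer $m(x)$. Next, keeping at least $1/64$ of what remains, we may assume that all the points $2^{-m(x)}x^+$ lie in $D+4\Z[i]$ for a single axis-parallel square $D$ of side $1/2$. Any two of these points are then at distance at most $2^{-1/2}$ or at least $7/2$.

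Apply Lemma \ref{scales} to $V=\{x^+,x^-:x\in X\}\subseteq\C$, and let $J_x=J(x^+)\cup J(x^-)$. This set has size at most $k=8\log(2n)$; put $\eta=1/(12k)$. Choose $\theta,\theta'\in\R/\Z$ uniformly and independently, and let $\chi(j)=j\theta+\theta'$ for $j\in\Z$. The values $\chi(j)$ are uniform and pairwise independent. Writing $\|\cdot\|$ for the distance to $0$ in $\R/\Z$, let
$$A=\big\{x\in X:\|\chi(m(x))\|\leqslant\eta,\text{ and }\|\chi(j)\|>3\eta\text{ for all }j\in J_x\setminus\{m(x)\}\big\}.$$
Each $x\in X$ lies in $A$ with probability at least $2\eta(1-6\eta k)=\eta$. It therefore suffices to show that $A$ is always product-free.

Suppose $xy=z$ with $x,y,z\in A$, and let $j=m(x)+m(y)-m(z)$. By (\ref{distances}) we have $2^{j-1/4}\leqslant|y^+-x^-|\leqslant2^{j+1/2}$, so $j\in J_x\cup J_y$. On the other hand $\chi(j)=\chi(m(x))+\chi(m(y))-\chi(m(z))$, so $\|\chi(j)\|\leqslant3\eta$. The definition of $A$ now forces $j\in\{m(x),m(y)\}$, which means that $m(z)\in\{m(x),m(y)\}$. In the same way, the other two equations in (\ref{distances}) give $m(y)\in\{m(x),m(z)\}$ and $m(x)\in\{m(y),m(z)\}$. Hence the three integers have a common value $m$. But then $2^{-m}|z^+-x^+|$ lies in $[2^{-1/4},2^{1/2}]$, contrary to our last reduction.
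\end{proof}

Our methods do not reach the second part of the question. Lemmas \ref{mixing} and \ref{twisted} depend on the non-abelian structure of $P$, whereas the amenable subgroups of $\mathrm{SO}_3(\R)$, viewed as a discrete group, and of free groups are virtually abelian. By the Tits alternative, a negative answer for free groups would extend Corollary \ref{classification} to all subgroups of $\GL_d(\C)$.

\appendix
\section{Scales in finite metric spaces}
The proof of Theorem \ref{lower} used the following lemma. Counting the scales at which a ball doubles in size is a standard device in the theory of metric embeddings; see for example \cite{mendel_naor}.

\begin{lemma}\label{scales}
Let $(V,d)$ be a finite metric space. There are sets $J(v)\subseteq\Z$ for $v\in V$, each of size at most $4\log|V|$, such that $j\in J(v)\cup J(v')$ whenever $j\in\Z$ and $2^{j-1}\leqslant d(v,v')\leqslant2^{j+1}$.
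\end{lemma}
\begin{proof}
Let $b(v,j)$ be the number of points at distance less than $2^j$ from $v$, and let
$$J(v)=\{j\in\Z:b(v,j+2)\geqslant2b(v,j-2)\}.$$
As $b(v,j)$ is non-decreasing in $j$ and lies between $1$ and $|V|$, the set $J(v)$ has at most $\log|V|$ elements in each residue class modulo $4$.

Now suppose $2^{j-1}\leqslant d(v,v')\leqslant2^{j+1}$, and by symmetry suppose $b(v,j-2)\leqslant b(v',j-2)$. The open balls of radius $2^{j-2}$ about $v$ and $v'$ are disjoint, and both lie in the open ball of radius $2^{j+2}$ about $v$. So $j\in J(v)$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{alon_kleitman} N. Alon and D. J. Kleitman. Sum-free subsets. In \emph{A Tribute to Paul Erd\H{o}s}, 13--26. Cambridge University Press, 1990.
\bibitem{babai_sos} L. Babai and V. T. S\'os. Sidon sets in groups and induced subgraphs of Cayley graphs. \emph{European J. Combin.} 6 (1985), 101--114.
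\bibitem{bergelson_moreira} V. Bergelson and J. Moreira. Ergodic theorem involving additive and multiplicative groups of a field and $\{x+y,xy\}$ patterns. arXiv:1307.6242.
\bibitem{eberhard} S. Eberhard. F{\o}lner sequences and sum-free sets. arXiv:1401.6390.
\bibitem{egm} S. Eberhard, B. Green, and F. Manners. Sets of integers with no large sum-free subset. \emph{Ann. of Math.} 180 (2014), 621--652.
\bibitem{erdos} P. Erd\H{o}s. Extremal problems in number theory. \emph{Proc. Sympos. Pure Math.} 8 (1965), 181--189.
\bibitem{folland} G. B. Folland. \emph{A Course in Abstract Harmonic Analysis}. CRC Press, 1995.
\bibitem{gowers} W. T. Gowers. Quasirandom groups. \emph{Combin. Probab. Comput.} 17 (2008), 363--387.
\bibitem{illingworth_michel_scott} F. Illingworth, L. Michel, and A. Scott. The structure and density of $k$-product-free sets in the free semigroup and group. \emph{J. London Math. Soc.}, doi:10.1112/jlms.70046.
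\bibitem{mrvz} M. Matolcsi, I. Z. Ruzsa, D. Varga, and P. Zs\'amboki. The fractional chromatic number of the plane is at least 4. arXiv:2311.10069.
\bibitem{mendel_naor} M. Mendel and A. Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.} 9 (2007), 253--275.
\bibitem{ortega_rue_serra} M. Ortega, J. Ru\'e, and O. Serra. Product-free sets in the free group. arXiv:2302.03748.
\bibitem{stonestrom} A. Stonestrom. Product-free sets in approximate subgroups of distal groups. arXiv:2208.10604.
\bibitem{tao} T. Tao. Mixing for progressions in non-abelian groups. arXiv:1212.2586.
\end{thebibliography}
}

\end{document}
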